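\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, latexsym}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\raj}{{\restriction}}
\newcommand{\da}{\downarrow}
\newcommand{\nda}{\not\downarrow}
\newcommand{\eL}{\equiv^{L}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Saut}{Saut}
\DeclareMathOperator{\dep}{dep}
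\DeclareMathOperator{\dft}{def}

\begin{document}

\title[Measuring dependence without simplicity]{Measuring dependence without simplicity in metric abstract elementary classes with perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirvonen and Hyttinen showed that independence is the vanishing of a measure of dependence in every homogeneous metric abstract elementary class with perturbations that is $d^p$-superstable, weakly simple and has complete type spaces. We remove the assumption of weak simplicity. We define a measure of dependence for all types, uniformly equivalent to theirs in weakly simple classes, and prove that it vanishes exactly when the type has a global extension that does not split strongly over the base. We also show that the sets over which a given tuple has a free extension are closed under directed unions, and use this to determine what their relation $\da^0$ is without weak simplicity. The main tool is that in any stable homogeneous class a free extension of a Lascar strong type is a limit of conjugates of every other extension. We end with two examples, one of which shows that completeness of type spaces cannot be removed.
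\end{abstract}

\maketitle

\section{Introduction}

In a stable first order theory every type has a non-forking extension. In homogeneous model theory this fails. The independence notion $\da$ of Hyttinen and Shelah \cite{HS} behaves well over saturated models, but by an example of Shelah \cite{HL}, even in an $\omega$-stable class there may be a tuple $a$ and a set $A$ with $a\nda_AA$. A class is called \emph{simple} if this never happens, and \emph{weakly simple} if it never happens for finite $A$.

For metric structures superstability gives only approximate independence over finite sets, so one wants to know how large a dependence is. In the compact setting this was studied by Ben Yaacov \cite{BY}. For the homogeneous metric abstract elementary classes with perturbations of \cite{HH12}, Hirvonen and Hyttinen \cite{HH} introduced relations $a\da^\e_AB$ and their intersection $a\da^0_AB$. Their main result \cite[Corollaries 5.14, 5.16, 5.17 and 6.9]{HH} concerns classes that are $d^p$-superstable, weakly simple and have complete type spaces. In such a class $\da^0$ equals $\da$, every type is free over a countable subset of its domain, and Lascar strong types are determined by their restrictions to finite sets. In particular the class is simple; for discrete results of this kind see \cite{HK}.

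Weak simplicity is needed in \cite{HH} from the start. Distances between Lascar types are measured by means of free extensions, and the introduction of that paper leaves open how to proceed when there are none. The proofs also repeatedly move auxiliary tuples into independent position, so they need free extensions for all types and not only for the one under study.

Here we do without this assumption. Our measure, $\dep(a,B/A)$, compares an extension of the type of $a$ over $AB$ with \emph{all} extensions of the Lascar strong type of $a$ over $A$. It is a metric form of the description, due to Lascar and Poizat \cite{LP}, of non-forking extensions as the maximal ones in the fundamental order. For every $d^p$-superstable class with complete type spaces we prove the following.
\begin{itemize}
\item[(1)] $\dep(a,B/A)=0$ if and only if the type of $a$ over $AB$ has a global extension that does not split strongly over $A$. Thus $\dep$ determines $\da$ over all sets (Theorem~\ref{main}).
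\item[(2)] If $A$ is a directed union of sets $D$ with $a\da_DD$, then $a\da_CA$ for some countable $C\subseteq A$, and the Lascar strong type of $a$ over $A$ is determined by those over the sets $D$ (Theorem~\ref{union}).
\item[(3)] $a\da^0_AB$ if and only if $a\da_AB$ and $a\da_DD$ for cofinally many finite $D\subseteq A$ (Theorem~\ref{zero}).
\end{itemize}
In a weakly simple class (2) and (3) give back the result of \cite{HH}, and $\dep$ is uniformly equivalent to the measure defined there. In general $\da^0$ is strictly stronger than $\da$, so a new measure is needed for (1). Note that (1) is an existence theorem: no free extension over $A$ is assumed, and the proof has to produce one.

Section~\ref{sec:pre} fixes the setting and section~\ref{sec:global} collects what we need from \cite{HS}. In section~\ref{sec:approx} we prove the approximation theorem that replaces the independence calculus; it uses stability only. In section~\ref{sec:split} we characterise $d^p$-superstability by splitting chains and give two ways of building such chains. Statement (1) is proved in section~\ref{sec:measure}, and (2) and (3) in section~\ref{sec:union}. The examples in section~\ref{sec:ex} show that the second condition in (3) is needed and that all three statements fail without complete type spaces.

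\section{Assumptions and notation}\label{sec:pre}

We let $\K$ be a homogeneous metric abstract elementary class with perturbations, with the standing properties listed in \cite[section 2]{HH}: arbitrarily large models, joint embedding, amalgamation and the perturbation property. We work in its monster model $\M$. As in \cite{HS} we take $\abs{\M}$ to be strongly inaccessible, only to save checking that our constructions fit inside $\M$. Parameter sets and sequences are \emph{small}, i.e., of power $<\abs{\M}$, and $a,b,c,\dots$ are finite tuples.

We write $t(a/A)$ for the Galois type, $t(a)$ for $t(a/\emptyset)$, and $a\equiv_Ab$ for $t(a/A)=t(b/A)$. The group of automorphisms fixing $A$ pointwise is $\Aut(A)$. By homogeneity, a map between small sets that preserves the types of finite tuples extends to an automorphism. We write $a\eL_Ab$ if $a$ and $b$ have the same Lascar strong type over $A$, and let $\Saut(A)$ be the group of those $g\in\Aut(A)$ for which $ga\eL_Aa$ for all $a$.

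Recall that $d^p(t(a),t(b))\le\e$ means that $d(fa,b)\le\e$ and $d(gb,a)\le\e$ for some $\e$-automorphisms $f$ and $g$. The triangle inequality may fail for $d^p$, so we pass to an equivalent metric.

\begin{lemma}\label{metric}
There is a metric $\rho$ on each space of types over $\emptyset$ such that:
\begin{itemize}
\item[(i)] for every $\e>0$ there is $\delta>0$, not depending on the length or the sorts of the tuples, such that $\rho\le\delta$ implies $d^p\le\e$, and $d^p\le\delta$ implies $\rho\le\e$;
\item[(ii)] omitting, permuting or repeating coordinates does not increase $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Lemma 4.5(i)]{HH} there are numbers $r_n>0$, $n\ge1$, decreasing to $0$, such that on every type space the symmetric relations $U_n=\{d^p\le r_n\}$ satisfy $U_{n+1}\circ U_{n+1}\circ U_{n+1}\subseteq U_n$. Let $U_0$ be the full relation. Give a pair $(s,t)$ the weight $\inf\{2^{-n-1}:(s,t)\in U_n\}$, and let $\rho(s,t)$ be the infimum of the total weights of finite paths from $s$ to $t$. By the metrisation lemma \cite[Lemma 6.12]{Ke}, $U_n\subseteq\{\rho<2^{-n}\}\subseteq U_{n-1}$. This gives (i), and $\rho$ separates types by the perturbation property. The operations in (ii) preserve each $U_n$.
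\end{proof}

If $d^p$ is already a metric, we may take $\rho=d^p$. Over parameters we put
$$\rho(t(a/A),t(b/A))=\sup\{\rho(t(ac),t(bc)):c\in A\}.$$
By Lemma~\ref{metric} the following notions are those of \cite{HH}. The class has \emph{complete type spaces} if the spaces of types over $\emptyset$ are complete for $\rho$. It is \emph{$\lambda$-$d^p$-stable} if the types over any set of power $\le\lambda$ have a $\rho$-dense subset of power $\le\lambda$, and \emph{$d^p$-superstable} if this holds for all large $\lambda$.

From now on \emph{we assume that $\K$ is stable}, as a discrete homogeneous class. This follows from $d^p$-superstability, by looking at a large $\lambda=\lambda^{\aleph_0}$. Any further assumption is stated where it is used.

The least cardinal in which $\K$ is stable as a discrete class is $\lambda(\K)$. Call distinct tuples $c,c'$ \emph{adjacent over $A$} if they belong to one infinite $A$-indiscernible set. The type $t(a/B)$ \emph{splits strongly} over $A\subseteq B$ if $t(ac)\ne t(ac')$ for some $c,c'\in B$ adjacent over $A$. We let $\kappa(\K)$ be the least infinite $\kappa$ for which there are no $a$ and $c_i,c_i'$, $i<\kappa$, such that $c_i,c_i'$ are adjacent over $\bigcup_{j<i}c_jc_j'$ and $t(ac_i)\ne t(ac_i')$.

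\begin{definition}[{\cite[Definition 3.1]{HS}}]
We write $a\da_AB$ if for some $C\subseteq A$ with $\abs{C}<\kappa(\K)$, the type $t(a/AB)$ has, over every larger set, an extension that does not split strongly over $C$.
\end{definition}

The next definition makes sense in any stable class, and we use it unchanged. Our $d_E(a,b)$ is written $d^p_a(Lstp^w(a/E),Lstp^w(b/E))$ in \cite{HH}.

\begin{definition}[{\cite[Definitions 5.1 and 5.4]{HH}}]\label{HHdef}
Let $d_E(a,b)$ be the supremum of $d^p(t(aF),t(bF))$ over all finite $C\subseteq E$ and finite $F\supseteq C$ with $F\da_Cab$. A finite $D\subseteq A$ is an \emph{$\e$-witness} for $(a,A,B)$ if there is $b\eL_Da$ with $b\da_DAB$ and $d_{AB}(a,b)\le\e$. We write $a\da^\e_AB$ if every finite subset of $A$ is contained in an $\e$-witness, and $a\da^0_AB$ if this holds for all $\e>0$.
\end{definition}

\section{Using global types}\label{sec:global}

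The material in this section is known, and we only put it in a convenient form. As explained in \cite[section 4]{HH}, the results of \cite{HS} apply to $\M$ once predicates are added for the Galois types.

\begin{fact}[{\cite[1.1--1.6, 1.11, 1.12 and its proof, 1.17, 2.1]{HS}}]\label{facts}
\
\begin{itemize}
\item[(i)] A complete type over a small set is realised if all its restrictions to finite sets are.
\item[(ii)] An infinite order-indiscernible sequence over $A$ is an indiscernible set over $A$, and it can be extended to one of any small power.
\item[(iii)] $\K$ is stable in arbitrarily large small cardinals $\xi$. If $\K$ is $\xi$-stable and $\abs{A}\le\xi$, every set of $\xi^+$ tuples has an $A$-indiscernible subset of power $\xi^+$.
\item[(iv)] There are no $b$ and increasing sets $A_i$, $i<\lambda(\K)$, such that each $t(b/A_{i+1})$ splits over $A_i$.
\item[(v)] If $I$ is an infinite indiscernible set, all but fewer than $\kappa(\K)$ of its members have the same type over a given tuple. Also $\kappa(\K)\le\lambda(\K)$.
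\item[(vi)] The relation $\eL_A$ has a small number of classes. They are the orbits of $\Saut(A)$, and they are the connected components of adjacency over $A$.
\end{itemize}
\end{fact}

A \emph{global type} $p$ assigns to each tuple $c$ a type $p[c]$ over $\emptyset$, in such a way that for every finite set $B$ there is $a$ with $t(ac)=p[c]$ for all $c\in B$. By Fact~\ref{facts}(i) there is then such an $a$ for every small $B$, and we write $a\models p\raj B$. Automorphisms act on global types by $gp[c]=p[g^{-1}c]$, and we call $gp$ a \emph{conjugate} of $p$. The action is isometric for
$$\rho(p,q)=\sup_c\rho(p[c],q[c]).$$
If $\K$ has complete type spaces, this metric is complete. Indeed, for a Cauchy sequence $(p_n)$ let $p[c]=\lim_np_n[c]$. If $b$ enumerates a finite set $B$, then the restriction of $p[b]$ to the coordinates of $b$ is $t(b)$, so $p[b]=t(ab)$ for some $a$. By Lemma~\ref{metric}(ii), $p[c]=t(ac)$ for all $c\in B$.

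We call $p$ \emph{$A$-invariant} if it is fixed by $\Aut(A)$. By Fact~\ref{facts}(iv) every global type is invariant over some small set. We call $p$ \emph{free over $A$} if it is fixed by $\Saut(A)$. By Fact~\ref{facts}(vi) this says that $p[c]=p[c']$ whenever $c\eL_Ac'$, or equivalently that $p$ does not split strongly over $A$.

A set $N\supseteq A$ is \emph{full over $A$} if every Lascar strong type over $A$ is realised in $N$. Then $\Aut(N)\subseteq\Saut(A)$. So a type free over $A$ is $N$-invariant, and for any $p$ all realisations of $p\raj N$ have the same Lascar strong type over $A$. This Lascar strong type does not depend on $N$, as one sees by taking the union of two full sets. We let
$$X(a/A)=\{p:\textrm{the realisations }b\textrm{ of }p\raj N\textrm{ satisfy }b\eL_Aa\}.$$
This set contains $c\mapsto t(ac)$, its members extend $t(a/A)$, and it shrinks as $A$ grows. For $g\in\Aut(A)$ we have $gX(a/A)=X(ga/A)$. In particular every global extension of $t(a/A)$ can be moved into $X(a/A)$ by an element of $\Aut(A)$.

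\begin{lemma}\label{translate}
$a\da_AB$ if and only if some global extension of $t(a/AB)$ is free over a set $C\subseteq A$ with $\abs{C}<\kappa(\K)$. The extension can be chosen in $X(a/AB)$.
\end{lemma}

\begin{proof}
From right to left this is clear. Let $C$ witness $a\da_AB$. Take a $\kappa(\K)^+$-saturated model $N\supseteq AB$ that is full over $C$, and $b\equiv_{AB}a$ such that $t(b/N)$ does not split strongly over $C$. By \cite[Lemma 1.12]{HS}, for $c\in N$ the type $t(bc)$ depends only on the Lascar strong type of $c$ over $C$. Put $p[c]=t(bc')$, where $c'\in N$ and $c'\eL_Cc$. This is a global extension of $t(a/AB)$ that is free over $C$, and so are its conjugates under $\Aut(AB)$.
\end{proof}

The following is a form of symmetry, cf.\ \cite[Lemma 3.6]{HS}.

\begin{lemma}\label{symmetry}
Suppose $p_i$ is $N$-invariant and $a_i\models p_i\raj Na_{<i}$ for each $i<\alpha$. Then $a_i\models p_i\raj(N\cup\{a_j:j\ne i\})$ for each $i<\alpha$.
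\end{lemma}

\begin{proof}
First let $\alpha=2$. Choose $b_0,c_0,b_1,c_1,\dots$ realising $p_0$ and $p_1$ alternately, each over $N$ and the earlier terms. By invariance $(b_nc_n)_{n<\omega}$ is order-indiscernible over $N$. So $a_0a_1\equiv_Nb_0c_1\equiv_Nb_1c_0$ by Fact~\ref{facts}(ii), and hence $a_0\models p_0\raj Na_1$.

In general, fix $i$ and add the tuples $a_j$, $j>i$, to the domain in increasing order. At step $j$ apply the case $\alpha=2$ over $N\cup\{a_k:k<j,\ k\ne i\}$. At limits use homogeneity.
\end{proof}

If $p$ is $N$-invariant, a \emph{Morley sequence of $p$ over $N$} is a sequence with $b_i\models p\raj Nb_{<i}$ for all $i$. It is indiscernible over $N$ (possibly constant), and its type over $N$ depends only on $p$ and its length.

\begin{lemma}\label{average}
Let $(b_i)$ be a Morley sequence of $p$ over $N$ of length at least $\kappa(\K)$. For every $c$ we have $t(b_ic)=p[c]$ for all but fewer than $\kappa(\K)$ indices $i$. In particular, an automorphism fixing every $b_i$ fixes $p$.
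\end{lemma}

\begin{proof}
Continue the sequence with $\kappa(\K)$ terms, each realising $p$ over $Nc$ and all earlier terms, and apply Fact~\ref{facts}(v).
\end{proof}

\section{Approximating free extensions}\label{sec:approx}

In this section we show that a free extension, when there is one, agrees on any given set with some conjugate of any other extension $q$. For stable first order theories this belongs to the theory of the fundamental order \cite{LP}. In a simple class one would move a set over which $q$ is invariant into independent position. Here that set need not have a free extension. Instead we build a copy of a Morley sequence of the free type in which every term realises a conjugate of $q$.

\begin{lemma}\label{onmorley}
Let $p,q\in X(a/A)$ with $p$ free over $A$. Suppose $N$ is full over $A$, $q$ is $N$-invariant and $I$ is a Morley sequence of $p$ over $N$. Then $q\raj AI=p\raj AI$.
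\end{lemma}

\begin{proof}
Let $b\models q\raj NI$ and $b'\models p\raj NI$. By Lemma~\ref{symmetry}, $I$ is a Morley sequence of $p$ both over $Nb$ and over $Nb'$. Choose $f\in\Saut(A)$ with $fb=b'$. As $fp=p$, the sequence $f(I)$ is a Morley sequence of $p$ over $f(N)b'$. Let $J$ be a Morley sequence of $p$ over $Nf(N)b'$ of the same length. Then $I\equiv_{Nb'}J$ and $J\equiv_{f(N)b'}f(I)$. Hence $b'I\equiv_Ab'f(I)\equiv_AbI$.
\end{proof}

\begin{thm}\label{approx}
Let $p,q\in X(a/A)$ with $p$ free over $A$. For every small set $C$ there is $g\in\Saut(A)$ such that $gq\raj C=p\raj C$.
\end{thm}

\begin{proof}
The group $\Saut(A)$ is the kernel of the action of $\Aut(A)$ on the small set of Lascar strong types over $A$. So it has a small set $R$ of coset representatives. Put $C^*=A\cup\bigcup_{r\in R}r(C)$ and $\theta=(\abs{C^*}+\kappa(\K))^+$. Take $N$ as in Lemma~\ref{onmorley} and a Morley sequence $(b_i)_{i<\theta}$ of $p$ over $N$.

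By induction on $i<\theta$ we choose $g_i\in\Aut(A)$ and $a_i$ such that
\begin{itemize}
\item[(a)] $g_ib_j=a_j$ for all $j<i$,
\item[(b)] $a_i\models g_iq\raj C^*a_{<i}$,
\item[(c)] $a_{\le i}\equiv_Ab_{\le i}$.
\end{itemize}
By (c) for the earlier indices and homogeneity there is $g_i$ as in (a). Choose $a_i$ as in (b). Then $g_i^{-1}a_i$ realises $q\raj Ab_{<i}$, which by Lemma~\ref{onmorley} is $t(b_i/Ab_{<i})$. This gives (c).

Now take $h\in\Aut(A)$ with $hb_i=a_i$ for all $i<\theta$. By Lemma~\ref{average} and the choice of $\theta$, there is $i\ge\kappa(\K)$ such that $a_i\models hp\raj C^*$. The automorphism $h^{-1}g_i$ fixes $b_{<i}$, so $hp=g_ip$ by the same lemma. With (b) we get
$$g_iq\raj C^*=g_ip\raj C^*.$$
Write $g_i=rg$ with $r\in R$ and $g\in\Saut(A)$. Restricting to $r(C)$ and applying $r^{-1}$ gives $gq\raj C=gp\raj C=p\raj C$.
\end{proof}

Taking $q$ free as well, we recover stationarity \cite{HS}: $X(a/A)$ has at most one member that is free over $A$. When it exists we denote it by $p_{a/A}$. By Lemma~\ref{translate},
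\begin{equation}\label{indep}
a\da_AB\quad\textrm{if and only if}\quad a\da_AA\textrm{ and }p_{a/A}\in X(a/AB).
\end{equation}

\begin{lemma}\label{closed}
If $p_{a/A}$ exists, then $X(a/A)$ is $\rho$-closed.
\end{lemma}

\begin{proof}
Let $p=p_{a/A}$ and let $q_n\in X(a/A)$ converge to $q$. Take $N$ full over $A$ such that every $q_n$ is $N$-invariant, and let $e\models p\raj N$. By Lemma~\ref{onmorley}, $q_n\raj Ae=p\raj Ae$ for all $n$, so $q\raj Ae=p\raj Ae$. Let $b\models q\raj Ne$ and $b'\models p\raj Ne$. Then $be\equiv_Ab'e$ and $b'\eL_Ae$. Hence $b\eL_Ae\eL_Aa$.
\end{proof}

\section{Strong $\eta$-splitting}\label{sec:split}

The Lascar $\e$-splitting of \cite{HH} refers to distances between Lascar types. We use a variant that refers to indiscernible sets only.

\begin{definition}
Let $\eta>0$.
\begin{itemize}
\item[(i)] A global type $p$ \emph{$\eta$-splits over $A$} if $\rho(p[c],p[c'])>\eta$ for some $c,c'$ adjacent over $A$.
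\item[(ii)] An \emph{$\eta$-chain} consists of tuples $a$ and $c_n,c_n'$, $n<\omega$, such that $c_n,c_n'$ are adjacent over $\bigcup_{m<n}c_mc_m'$ and $\rho(t(ac_n),t(ac_n'))>\eta$ for all $n$.
\end{itemize}
\end{definition}

The next proposition takes the place of \cite[Corollary 5.8]{HH}, which assumes weak simplicity. Its first implication is a metric version of the tree argument in \cite[Lemma 1.16]{HS}.

\begin{proposition}\label{superstable}
The following are equivalent, and they imply $\kappa(\K)\le\aleph_1$.
\begin{itemize}
\item[(i)] $\K$ is $d^p$-superstable.
\item[(ii)] There is no $\eta$-chain for any $\eta>0$.
\item[(iii)] $\K$ is $\lambda$-$d^p$-stable for every $\lambda\ge\lambda(\K)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii): Suppose $a,c_n,c_n'$ form an $\eta$-chain and let $B_n=\bigcup_{m<n}c_mc_m'$. Choose $\lambda\ge\kappa(\K)^{\aleph_0}$ of cofinality $\omega$ such that $\K$ is $\lambda$-$d^p$-stable. Let $I_n$ be a $B_n$-indiscernible set of power $\lambda$ containing $c_n$ and $c_n'$. Divide it into disjoint pairs $(c_{n,\alpha},c_{n,\alpha}')$, $\alpha<\lambda$, and let $h_{n,\alpha}\in\Aut(B_n)$ map $(c_n,c_n')$ to $(c_{n,\alpha},c_{n,\alpha}')$.

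Put $f_\emptyset=\mathrm{id}$, and $f_{s^\frown\alpha}=f_sh_{n,\alpha}$ for $s\in\lambda^n$. For $\sigma\in\lambda^\omega$ the maps $f_{\sigma\raj n}\raj B_n$ form an increasing chain, so they extend to one automorphism $f_\sigma$. The set $E=\bigcup\{f_s(B_n):n<\omega,\ s\in\lambda^n\}$ has power at most $\lambda$. As $\lambda^{\aleph_0}>\lambda$, there is a tuple $e$ such that
$$\Sigma=\{\sigma\in\lambda^\omega:\rho(t(f_\sigma a/E),t(e/E))<\eta/4\}$$
has power greater than $\lambda$. If $s\in\lambda^n$ and $s^\frown\alpha$ is an initial segment of a member of $\Sigma$, then by the triangle inequality $f_sc_{n,\alpha}$ and $f_sc_{n,\alpha}'$ have different types over $e$. By Fact~\ref{facts}(v) applied to $f_s(I_n)$, for fixed $s$ this holds for fewer than $\kappa(\K)$ ordinals $\alpha$. Thus $\abs{\Sigma}\le\kappa(\K)^{\aleph_0}\le\lambda$, a contradiction.

(ii)$\Rightarrow$(iii): For each finite $F$ take a maximal set of tuples no two of which are adjacent over $F$, and let $N_F$ be the set of their coordinates. By Fact~\ref{facts}(iii), $\abs{N_F}\le\lambda(\K)$. Every tuple is equal or adjacent over $F$ to a tuple from $N_F$. Any set of power $\le\lambda$ is contained in a set $N$ of power $\lambda$ such that $N_F\subseteq N$ for all finite $F\subseteq N$, and it is enough to consider types over such an $N$.

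Fix $\eta>0$. By (ii), for each $a$ there is a finite $F\subseteq N$ such that $\rho(t(ac),t(ac'))\le\eta$ for all $c,c'\in N$ adjacent over $F$. If the same $F$ works for $a$ and $b$, and $a\equiv_{N_F}b$, then $\rho(t(a/N),t(b/N))\le2\eta$. There are at most $\lambda$ pairs $(F,t(a/N_F))$. Letting $\eta$ run through the numbers $1/n$ gives (iii).

(iii)$\Rightarrow$(i) is trivial. Finally, in a strongly splitting sequence of length $\omega_1$, infinitely many of the distances $\rho(t(ac_i),t(ac_i'))$ exceed the same $\eta>0$. The first $\omega$ of these steps form an $\eta$-chain.
\end{proof}

We will build chains one step at a time, replacing a global type by a conjugate of the next one.

\begin{definition}
For $\eta>0$ and $\e\ge0$ we write $p\rhd_{\eta,\e}q$ if for every tuple $b$ there is a conjugate $q'$ of $q$ that $\eta$-splits over $b$ and satisfies $\rho(q'[b],p[b])\le\e$.
\end{definition}

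Since $b$ is arbitrary, the relation is preserved when $p$ is replaced by a conjugate.

\begin{lemma}\label{descent}
Suppose $p_n\rhd_{\eta_n,\e_n}p_{n+1}$ for all $n<\omega$.
\begin{itemize}
\item[(i)] If every $\e_n$ is $0$, then $\kappa(\K)>\aleph_0$. If in addition every $\eta_n$ equals $\eta$, there is an $\eta$-chain.
\item[(ii)] If $\K$ has complete type spaces, $\sum_n\e_n<\infty$ and every $\eta_n$ equals $\eta$, there is an $\eta/2$-chain.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau=\sum_n\e_n$. In case (ii) we drop finitely many terms to get $\tau<\eta/4$. Start with $q_0=p_0$ and the empty tuple $b_0$. Given $b_n$ and a conjugate $q_n$ of $p_n$, choose a conjugate $q_{n+1}$ of $p_{n+1}$ and tuples $c_n,c_n'$ adjacent over $b_n$ such that
$$\rho(q_{n+1}[b_n],q_n[b_n])\le\e_n\quad\textrm{and}\quad\rho(q_{n+1}[c_n],q_{n+1}[c_n'])>\eta_n.$$
Let $b_{n+1}=b_nc_nc_n'$.

For fixed $n$, the sequence $(q_m[b_n])_{m\ge n}$ is constant in case (i) and Cauchy in case (ii). In both cases it has a limit $r_n$, and $\rho(r_n,q_n[b_n])\le\tau$. By Lemma~\ref{metric}(ii), $r_{n+1}$ extends $r_n$, and $r_n$ restricts to $t(b_n)$ on the coordinates of $b_n$. By Fact~\ref{facts}(i) there is $a$ with $t(ab_n)=r_n$ for all $n$. Then $\rho(t(ac_n),t(ac_n'))>\eta_n-2\tau$ for all $n$, which proves both claims.
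\end{proof}

We have two sources for the relation $\rhd$. The first one needs a free extension and the second one does not.

\begin{lemma}\label{stepfree}
If $p,q\in X(a/A)$, $p$ is free over $A$ and $\rho(p,q)>\eta$, then $p\rhd_{\eta,0}q$.
\end{lemma}

\begin{proof}
Fix $c$ with $\rho(p[c],q[c])>\eta$ and let $b$ be given. By Theorem~\ref{approx} we can choose inductively $g_i\in\Saut(A)$ and $c_i=g_ic$, for $i<\lambda(\K)^+$, so that $g_iq\raj bc_{<i}=p\raj bc_{<i}$. For $i<j$ we have
$$g_jq[c_j]=q[c]\quad\textrm{and}\quad g_jq[c_i]=p[c_i]=p[c].$$
In particular the $c_i$ are distinct. By Fact~\ref{facts}(iii) there are $i<j$ such that $c_i,c_j$ are adjacent over $b$. Then $g_jq$ $\eta$-splits over $b$, and $g_jq[b]=p[b]$.
\end{proof}

\begin{lemma}\label{stepsplit}
If $q\in X(a/A)$ $2\eta$-splits over $A$, then $r\rhd_{\eta,0}q$ for some $r\in X(a/A)$.
\end{lemma}

\begin{proof}
Let $N_0$ be full over $A$ and choose $\xi\ge\abs{N_0}$ in which $\K$ is stable. Take an $A$-indiscernible set of power $\xi^+$ containing two tuples that witness the splitting. By Fact~\ref{facts}(v), applied to a realisation of $q$ over this set, $q[c]$ has the same value $s$ for $\xi^+$ of its members $c$. At one of the two witnesses the value of $q$ is at distance $>\eta$ from $s$. So there is an $A$-indiscernible set $I=\{c_i:i<\xi^+\}$ with $\rho(q[c_0],s)>\eta$ and $q[c_i]=s$ for all $i>0$.

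Some subset of $I$ of power $\xi^+$ is indiscernible over $N_0$, and an element of $\Aut(A)$ maps this subset onto $I$. Hence $I$ is indiscernible over a set $N$ that is full over $A$ and has power $\le\xi$. Let $g_i\in\Aut(N)$ exchange $c_0$ and $c_i$ and fix the rest of $I$, and put $q_i=g_iq$. Then $q_i\raj N=q\raj N$ and
\begin{equation}\label{apart}
\rho(q_i[c_i],q_i[c_j])>\eta\quad\textrm{for all }j\ne i.
\end{equation}

Take a small set $E$ over which all the $q_i$ are invariant, and choose $e_i\models q_i\raj Ee_{<i}$ for $i<\xi^+$. There is $J\subseteq\xi^+$ of power $\xi^+$ such that $(e_i)_{i\in J}$ is constant or an indiscernible set. Let $r[b]$ be the value taken by $t(e_ib)$ for all but fewer than $\kappa(\K)$ of the indices $i\in J$. This defines a global type $r$. We claim that for every $b$,
\begin{equation}\label{limit}
q_i[b]=r[b]\quad\textrm{for all but at most $\xi$ of the indices }i\in J.
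\end{equation}
To see this, choose $e_i'$, $i<\xi^+$, realising $q_i$ over $Eb\cup\{e_j:j<\xi^+\}\cup e'_{<i}$. Let $E_i=Ee_{<i}e'_{<i}$. By Lemma~\ref{symmetry}, applied to the sequence of all the $e_i$ followed by all the $e_i'$, both $e_i$ and $e_i'$ realise $q_i\raj E_i$. As $t(e_i'b)=q_i[b]$, the type $t(b/E_{i+1})$ splits over $E_i$ whenever $t(e_ib)\ne q_i[b]$. By Fact~\ref{facts}(iv) this happens for fewer than $\lambda(\K)$ indices, and \eqref{limit} follows.

Since $\abs{N}\le\xi$, \eqref{limit} gives an $i$ with $r\raj N=q_i\raj N=q\raj N$. So $r\in X(a/A)$. Given $b$, by \eqref{limit} and Fact~\ref{facts}(iii) there are $i\ne j$ such that $q_i[b]=r[b]$ and $c_i,c_j$ are adjacent over $b$. By \eqref{apart}, $q_i$ $\eta$-splits over $b$.
\end{proof}

\section{Measuring dependence without free extensions}\label{sec:measure}

Theorem~\ref{approx} gives a property of free extensions that can be stated for any global type. We measure dependence by how far this property is from holding.

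\begin{definition}\label{depdef}
The \emph{defect} over $A$ of a type $p\in X(a/A)$ is
$$\dft_A(p)=\sup_{q\in X(a/A)}\ \sup_c\ \inf_{c'\eL_Ac}\rho(p[c],q[c']).$$
The \emph{dependence} of $a$ on $B$ over $A$ is
$$\dep(a,B/A)=\inf\{\dft_A(p):p\in X(a/AB)\}.$$
\end{definition}

So $p$ has small defect if whatever $p$ says about a finite tuple is said, up to a small error, by every extension of the Lascar strong type about some copy of the tuple. Clearly $\dep$ is invariant under automorphisms and non-decreasing in $B$. Where free extensions exist, it is the distance between them.

\begin{lemma}\label{value}
Suppose $p_{a/A}$ exists.
\begin{itemize}
\item[(i)] $\dft_A(p)=\rho(p,p_{a/A})$ for all $p\in X(a/A)$.
\item[(ii)] If also $p_{a/AB}$ exists, then $\dep(a,B/A)=\rho(p_{a/AB},p_{a/A})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Taking $q=p_{a/A}$ in the definition gives $\ge$. For any $q\in X(a/A)$ and $c$, Theorem~\ref{approx} gives $c'\eL_Ac$ with $q[c']=p_{a/A}[c]$. This gives $\le$.

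(ii): The inequality $\le$ follows from (i). For $p\in X(a/AB)$ and any $c$, Theorem~\ref{approx} over $AB$ gives $c'\eL_{AB}c$ with $p[c']=p_{a/AB}[c]$. As $p_{a/A}[c']=p_{a/A}[c]$, we get $\rho(p,p_{a/A})\ge\rho(p_{a/AB},p_{a/A})$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Suppose $\K$ is $d^p$-superstable and has complete type spaces. For all $a$, $A$ and $B$ the following are equivalent:
\begin{itemize}
\item[(i)] $\dep(a,B/A)=0$,
\item[(ii)] $t(a/AB)$ has a global extension that is free over $A$.
\end{itemize}
Consequently $a\da_AB$ if and only if $\dep(a,AB/C)=0$ for some $C\subseteq A$ with $\abs{C}<\kappa(\K)$. If $\abs{A}<\kappa(\K)$ or $a\da_AA$, then $a\da_AB$ if and only if $\dep(a,B/A)=0$.
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i): Move the extension into $X(a/AB)$ by an element of $\Aut(AB)$. It is then $p_{a/A}$, whose defect is $0$ by Lemma~\ref{value}.

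(i)$\Rightarrow$(ii): Choose $p_n\in X(a/AB)$ with $\dft_A(p_n)<2^{-n}$. We first show:
\begin{itemize}
\item[(*)] For every $\eta>0$ there is $m$ such that $p_m$ does not $2\eta$-split over $A$.
\end{itemize}
If this fails for $\eta$, Lemma~\ref{stepsplit} gives $r_n\in X(a/A)$ with $r_n\rhd_{\eta,0}p_{n+1}$ for all $n$. Let $b$ be any tuple. By the choice of $p_n$ there is $g\in\Saut(A)$ with $\rho(p_n[b],gr_n[b])<2^{-n}$. Since $gr_n\rhd_{\eta,0}p_{n+1}$, some conjugate of $p_{n+1}$ agrees with $gr_n$ at $b$ and $\eta$-splits over $b$. Thus $p_n\rhd_{\eta,2^{-n}}p_{n+1}$ for all $n$. By Lemma~\ref{descent}(ii) there is an $\eta/2$-chain, contradicting Proposition~\ref{superstable}.

Next we show that for every $n$,
\begin{equation}\label{almost}
c\eL_Ac'\quad\textrm{implies}\quad\rho(p_n[c],p_n[c'])\le2^{1-n}.
\end{equation}
By Fact~\ref{facts}(vi) there are $c=c_0,c_1,\dots,c_k=c'$ with consecutive terms adjacent over $A$. Let $\eta>0$ and take $m$ as in (*). We apply $\dft_A(p_n)<2^{-n}$ to the type $p_m$ and the concatenated tuple $c_0\dots c_k$. This gives $e_0\dots e_k\eL_Ac_0\dots c_k$ with $\rho(p_n[c_i],p_m[e_i])<2^{-n}$ for all $i\le k$. Consecutive terms $e_i$ are again adjacent over $A$, so $\rho(p_m[e_0],p_m[e_k])\le2k\eta$. Hence
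$$\rho(p_n[c],p_n[c'])\le2^{1-n}+2k\eta.$$
As $k$ does not depend on $\eta$, \eqref{almost} follows.

Now let $n$, $m$ and $c$ be arbitrary. There is $c'\eL_Ac$ with $\rho(p_n[c],p_m[c'])<2^{-n}$, and $\rho(p_m[c'],p_m[c])\le2^{1-m}$ by \eqref{almost}. So $\rho(p_n,p_m)\le2^{-n}+2^{1-m}$, and the $p_n$ converge to a global type $p$. It extends $t(a/AB)$ because every $p_n$ does, and it is free over $A$ by \eqref{almost}.

The characterisation of $a\da_AB$, and the case $\abs{A}<\kappa(\K)$, now follow from Lemma~\ref{translate}. If $a\da_AA$, then (ii) is equivalent to $p_{a/A}\in X(a/AB)$, and we use \eqref{indep}.
\end{proof}

\begin{remark}
The set $C$ appears only because the bound $\kappa(\K)$ is part of the definition of $\da$. We do not know whether, without weak simplicity, a global type that is free over $A$ must be free over a subset of $A$ of power $<\kappa(\K)$. The equivalence of (i) and (ii) does not depend on this.
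\end{remark}

\section{Finding free extensions over directed unions}\label{sec:union}

In this section we prove a version of `weak simplicity implies simplicity' for a single tuple, with no assumption on any other type. We then return to the relations $\da^\e$.

\begin{thm}\label{union}
Suppose $\K$ is $d^p$-superstable. Let $\D$ be a family of sets directed by inclusion, let $A=\bigcup\D$, and suppose $a\da_DD$ for all $D\in\D$. Then
\begin{itemize}
\item[(i)] $(p_{a/D})_{D\in\D}$ is a Cauchy net.
\end{itemize}
If $\K$ also has complete type spaces, then
\begin{itemize}
\item[(ii)] $a\da_CA$ for some countable $C\subseteq A$, and in particular $a\da_AA$,
\item[(iii)] the net converges to $p_{a/A}$,
\item[(iv)] if $b\eL_Da$ for all $D\in\D$, then $b\eL_Aa$.
\end{itemize}
\end{thm}

\begin{proof}
Write $p_D$ for $p_{a/D}$. If $D\subseteq D'$, then $p_{D'}\in X(a/D)$. So by Lemma~\ref{stepfree},
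\begin{equation}\label{step}
D\subseteq D'\textrm{ and }\rho(p_D,p_{D'})>\eta\quad\textrm{imply}\quad p_D\rhd_{\eta,0}p_{D'}.
\end{equation}

(i): Otherwise there are $\eta>0$ and increasing $D_n\in\D$ with $\rho(p_{D_n},p_{D_{n+1}})>\eta$ for all $n$. By \eqref{step} and Lemma~\ref{descent}(i) there is an $\eta$-chain, contradicting Proposition~\ref{superstable}.

(ii): Let $p$ be the limit of the net. For $c\in A$ we have $p_D[c]=t(ac)$ for all large $D$, so $p$ extends $t(a/A)$. By Lemma~\ref{translate} each $p_D$ is free over some $C_D\subseteq D$ of power $<\kappa(\K)$, and $\kappa(\K)\le\aleph_1$ by Proposition~\ref{superstable}.

If $\kappa(\K)=\aleph_1$, choose $D_n\in\D$ with $p_{D_n}\to p$ and let $C=\bigcup_nC_{D_n}$. Every $p_{D_n}$ is free over the countable set $C$, and hence so is $p$. If $\kappa(\K)=\aleph_0$, then by \eqref{step} and Lemma~\ref{descent}(i) there are no increasing $D_n$ with $p_{D_n}\ne p_{D_{n+1}}$ for all $n$. So the net is eventually constant, $p=p_D$ for some $D$, and we let $C=C_D$. In both cases $a\da_CA$ by Lemma~\ref{translate}.

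(iii): As $p$ is free over $A$, we have to show that $p\in X(a/A)$. Choose $a'$ with $p\in X(a'/A)$. Then $a'\equiv_Aa$, so $ga'=a$ for some $g\in\Aut(A)$. Let $D\in\D$. By Lemma~\ref{closed}, $p\in X(a/D)$, and thus $X(a'/D)=X(a/D)$. Therefore $gp_D\in X(a/D)$. This type is free over $D$, so $gp_D=p_D$. In the limit we get $p=gp\in X(a/A)$.

(iv): The hypotheses hold for $b$ as well, and $p_{b/D}=p_{a/D}$ for all $D\in\D$. By (iii), $p\in X(a/A)\cap X(b/A)$.
\end{proof}

To compare our notions with Definition~\ref{HHdef} we express the latter by global types.

\begin{lemma}\label{compare}
\
\begin{itemize}
\item[(i)] Let $C\subseteq F$ be finite, $F\da_Cab$, $p\in X(a/C)$ and $q\in X(b/C)$. Then there is $F'\eL_CF$ such that $t(aF)=p[F']$ and $t(bF)=q[F']$.
\item[(ii)] Let $D\subseteq A$ be finite, $a\da_DD$ and $p\in X(a/AB)$. If $d^p(p[c],p_{a/D}[c])\le\e$ for all $c$, then $D$ is an $\e$-witness for $(a,A,B)$.
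\item[(iii)] If $D$ is an $\e$-witness for $(a,A,B)$ and $b$ is as in Definition~\ref{HHdef}, then $a\da_DD$ and $p_{a/D}\in X(b/AB)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): We regard $F$ as a tuple. Let $r\in X(F/Cab)$ be free over $C$. Take $N$ full over $C$ such that $p$ and $q$ are $N$-invariant, and let $F'\models r\raj N$. Then $F'\eL_CF$. If $a'\models p\raj NF'$, then $a'\eL_Ca$, and $F'\models r\raj Na'$ by Lemma~\ref{symmetry}. So $t(F'a')=r[a']=r[a]=t(Fa)$, that is, $p[F']=t(aF)$. The same argument applies to $q$ and $b$.

(ii): Choose $b$ with $p_{a/D}\in X(b/AB)$. Then $b\eL_Da$ and $b\da_DAB$. By (i), applied to $p$ and $q=p_{a/D}$ for each finite $C\subseteq AB$, we have $d_{AB}(a,b)\le\e$.

(iii): This follows from \eqref{indep} for $b\da_DAB$, as $b\eL_Da$.
\end{proof}

\begin{thm}\label{zero}
Suppose $\K$ is $d^p$-superstable and has complete type spaces. The following are equivalent:
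\begin{itemize}
\item[(i)] $a\da^0_AB$,
\item[(ii)] $a\da_AB$, and every finite subset of $A$ is contained in a finite $D\subseteq A$ with $a\da_DD$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\D$ be the family of finite $D\subseteq A$ with $a\da_DD$. Under either condition $\D$ is cofinal among the finite subsets of $A$; for (i) this is Lemma~\ref{compare}(iii). So by Theorem~\ref{union}, $a\da_AA$ and $(p_{a/D})_{D\in\D}$ converges to $p_{a/A}$.

(i)$\Rightarrow$(ii): Let $c\in AB$, let $D$ be an $\e$-witness and let $b$ be as in Definition~\ref{HHdef}. Trivially $c\da_cab$, so $d^p(t(ac),t(bc))\le\e$. By Lemma~\ref{compare}(iii), $t(bc)=p_{a/D}[c]$. For every $\e>0$ the $\e$-witnesses are cofinal in $\D$, and hence $t(ac)=p_{a/A}[c]$. Thus $p_{a/A}$ extends $t(a/AB)$. Since $a\da_AA$, it is free over a subset of $A$ of power $<\kappa(\K)$, and so $a\da_AB$.

(ii)$\Rightarrow$(i): By \eqref{indep}, $p_{a/A}\in X(a/AB)$. Let $\e>0$. By Lemma~\ref{metric}(i) and Lemma~\ref{compare}(ii) with $p=p_{a/A}$, all large $D\in\D$ are $\e$-witnesses.
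\end{proof}

If $\K$ is weakly simple, we can let $\D$ consist of all finite subsets of $A$. Theorems \ref{union} and \ref{zero} then become the results of \cite{HH} quoted in the introduction. In that case the two measures also agree away from zero, up to a change of scale.

\begin{corollary}\label{agree}
Suppose $\K$ is $d^p$-superstable and weakly simple and has complete type spaces. For every $\e>0$ there is $\delta>0$ such that for all $a$, $A$ and $B$:
\begin{itemize}
\item[(i)] $\dep(a,B/A)<\delta$ implies $a\da^\e_AB$,
\item[(ii)] $a\da^\delta_AB$ implies $\dep(a,B/A)\le\e$.
\end{itemize}
If $\rho=d^p$, then $\dep(a,B/A)=\inf\{\e>0:a\da^\e_AB\}$.
\end{corollary}

\begin{proof}
Take $\delta$ from Lemma~\ref{metric}(i). If $\rho=d^p$ we can take $\delta=\e$, which gives the last claim. By Theorem~\ref{union} and Lemma~\ref{value}, $\dep(a,B/A)=\rho(p_{a/AB},p_{a/A})$.

(i): By Theorem~\ref{union}, $\rho(p_{a/AB},p_{a/D})<\delta$ for all large finite $D\subseteq A$. Apply Lemma~\ref{compare}(ii).

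(ii): Let $D$ be a $\delta$-witness, with $b$ as in Definition~\ref{HHdef}. Let $C$ be finite with $D\subseteq C\subseteq AB$, and let $c$ be any tuple. By weak simplicity there is $F\eL_CCc$ with $F\da_Cab$. The types $p_{a/C}\in X(a/C)$ and $p_{a/D}\in X(b/C)$ are both free over $C$, so Lemma~\ref{compare}(i) gives $t(aF)=p_{a/C}[Cc]$ and $t(bF)=p_{a/D}[Cc]$. These types are at $d^p$-distance at most $\delta$. Hence $\rho(p_{a/C},p_{a/D})\le\e$. Now take the limit first in $C$ and then in $D$, using Theorem~\ref{union}(iii).
\end{proof}

\section{Examples: chains of equivalence relations}\label{sec:ex}

Both examples are built from Shelah's example in \cite{HL}, and in both we suppress the sort of real numbers. Let $\mu$ be the power of the monster model and let $S$ be the set of eventually zero sequences $\omega\to\mu$. Let $xF_ky$ mean that $x(i)=y(i)$ for all $i\ge k$. Then $F_0$ is equality, every $F_{k+1}$-class consists of $\mu$ many $F_k$-classes, and any two points are $F_k$-related for some $k$. By back and forth, every isomorphism between small substructures of $(S,F_k)_{k<\omega}$ extends to an automorphism.

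Let $p$ be a global type of an element of $S$ and let $s\in S$. Then $p$ says $xF_ks$ for some $k$. If $s'$ is $F_{k+1}$-related but not $F_k$-related to $s$, then $s$ and $s'$ are adjacent over $\emptyset$ and $p[s]\ne p[s']$. So $p$ is not free over $\emptyset$.

The first example satisfies the hypotheses of Theorem~\ref{main}, but in it $\da^0$ and $\da$ differ.

\begin{example}
The monster model has discrete sorts $S_n$, $n<\omega$, each a copy of $S$, and a sort $P=\prod_nS_n$ with the projections $\pi_n$. The distance between distinct $x,y\in P$ is $2^{-n}$ for the least $n$ with $\pi_nx\ne\pi_ny$. A member of $\K$ consists of non-empty sets $S_n$, each with an increasing chain of equivalence relations starting from equality and relating any two points, together with their full product. The strong submodel relation is inclusion and the perturbations are trivial.

Automorphisms act independently on the sorts $S_n$, so the class is homogeneous and the type of a tuple is given by the quantifier-free types of its coordinates in these sorts. This gives the perturbation property. As $d^p$ is the infimum of the distances between realisations, completeness of the models gives completeness of the type spaces. Over a set of infinite power $\lambda$ there are at most $\lambda$ types of coordinates in $S_0,\dots,S_{n-1}$. For large $n$ these determine the type of a tuple of given sorts up to $2^{-n}$. So $\K$ is $d^p$-superstable.

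Let $a\in P$ and $A=\{\pi_na:n<\omega\}$. Taking $c_n=\pi_na$ and any other point $c_n'\in S_n$ gives a strongly splitting sequence of length $\omega$, so $\kappa(\K)=\aleph_1$. The global type $c\mapsto t(ac)$ is $A$-invariant. Hence $a\da_AA$ and $\dep(a,A/A)=0$. On the other hand, a finite $D\subseteq A$ misses some $S_n$, and the argument above, applied to $\pi_nx$, shows that $a\nda_DD$. By Lemma~\ref{compare}(iii), $a\nda^\e_AA$ for every $\e>0$.
\end{example}

In \cite[Example 5.18]{HH} there is a stable, weakly simple discrete class that is not simple. So superstability cannot be weakened to stability in Theorem~\ref{union}. We now give the same structure a perturbation system that makes it $d^p$-superstable. This shows that completeness of type spaces is needed, both in our theorems and in those of \cite{HH}.

\begin{example}
Let $\K$ consist of the discrete structures with equivalence relations $E_0\supseteq E_1\supseteq\cdots$ and $F_0\subseteq F_1\subseteq\cdots$ such that $E_0$ is the full relation, $F_0$ is equality and $\bigcap_nE_n=\bigcup_kF_k$. The strong submodel relation is inclusion. The monster model is ${}^\omega\mu\times S$. Here $E_n$ says that the first components agree below $n$, and $F_k$ says that the first components are equal and the second ones are $F_k$-related. An isomorphism between small substructures extends to an automorphism, first on the tree ${}^{<\omega}\mu$ and then in each copy of $S$.

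Let the $\e$-isomorphisms be the bijections that are isomorphisms for the relations $E_n$ and $F_n$ with $n\le1/\e$. For each $\e$ they are isometries and are closed under inverses, composition and unions of chains, and a map that is an $\e$-isomorphism for all $\e>0$ is an isomorphism. The reduct of $\M$ in question is a finite chain of equivalence relations in which every class splits into $\mu$ classes of the next relation. So $\e$-isomorphisms between small substructures extend to $\e$-automorphisms, and this gives amalgamation. For $\e<1$ we have $d^p(t(a),t(b))\le\e$ exactly when $a$ and $b$ have the same quantifier-free type in the reduct. Hence the perturbation property holds, and $\K$ is $\lambda$-$d^p$-stable for every infinite $\lambda$.

The class is weakly simple. By \cite[Lemma 3.8(i)]{HS} and induction on the length of the tuple, it is enough to consider a finite set $D$ and a single element $a\notin D$. Among the $E_n$ and $F_k$ there is a finest relation $R$ that relates $a$ to some element of $D$; if $D=\emptyset$, let $R=E_0$. Let $R'$ be the next finer relation. The global type saying that $xRa$ and that $x$ is $R'$-related to no element of $\M$ extends $t(a/D)$ and is $D$-invariant.

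Now fix an element $a$ and let $A=\{a_n:n<\omega\}$, where $a_n$ is $E_n$-related but not $E_{n+1}$-related to $a$. The realisations of $t(a/A)$ form a copy $Y$ of $S$, and every automorphism of $Y$ extends by the identity to an element of $\Aut(A)$. So no global extension of $t(a/A)$ is free over $A$, and $a\nda_AA$. Thus Theorem~\ref{union}(ii) fails for $\K$.

Nevertheless $a\da^0_AA$. Indeed, let $D\subseteq A$ be finite and choose $b$ with $p_{a/D}\in X(b/A)$. For finite $C\subseteq A$ apply Lemma~\ref{compare}(i) to $p_{a/CD}$ and $p_{a/D}$. By Theorem~\ref{union}(i) this shows that $d_A(a,b)\le\e$ once $D$ is large. So the conclusion of Theorem~\ref{zero} fails.

Finally, $\dep(a,A/A)=0$. For $n\ge1$ let $p_n$ say that $xF_{n+1}a$ and that $x$ is $F_n$-related to no element of $\M$. Any two points of $Y$ are adjacent over $A$, so $p_n\in X(a/A)$. Let $q\in X(a/A)$ and let $c$ be a tuple. The elements that $q$ declares $F_n$-related to $x$ form at most one $F_n$-class $Z\subseteq Y$. We can find $c'\eL_Ac$ that avoids $Z$. If $c$ avoids $Y$, take $c'=c$. Otherwise the coordinates of $c$ in $Y$ lie in one $F_m$-class for some $m\ge n$. Permuting the $F_m$-classes inside its $F_{m+1}$-class gives an infinite $A$-indiscernible set of copies of $c$, at most one of which meets $Z$. Now $p_n[c]$ and $q[c']$ agree on $E_k$ and $F_k$ for $k\le n$, so $d^p(p_n[c],q[c'])\le1/n$. By Lemma~\ref{metric}(i), $\dft_A(p_n)$ tends to $0$. So the conclusion of Theorem~\ref{main} fails as well.
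\end{example}

\end{document}
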